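\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Density Correlation Lengths of an Electrolyte beyond the Hypernetted Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both density correlation lengths of the hard-sphere (1,1) electrolyte are calculated from the screened cluster expansion, with bridge graphs retained. The second-moment length is found exactly through relative orders $\rho\ln\rho$ and $\rho$. The true length is $\xi_\infty\approx\frac12\xi_Z(1+2e^{-L})$, where $\xi_Z$ is the screening length and $L=8/\kappa b-4+\cdots$, with $1/\kappa$ and $b$ the Debye and Bjerrum lengths. The constant in $L$ raises the hypernetted-chain (HNC) amplitude by a universal factor $e^4$; the next term is obtained for all $T$. At high $T$ the excess of $\xi_\infty$ over $\frac12\xi_Z$ survives only while the reduced hard-sphere compressibility exceeds $\frac23$. Beyond a line in the phase diagram, which HNC theory misses, $\xi_\infty$ equals $\frac12\xi_Z$ exactly.
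\end{abstract}

\maketitle

How far do \emph{density} correlations extend in an ionic fluid? The Debye length settles the corresponding question for charge. In a symmetric electrolyte, however, the density does not couple linearly to the potential, and its long-distance correlations arise entirely from fluctuations of the screening clouds. The usual testing ground is the restricted primitive model: hard spheres of diameter $a$ and charges $\pm q$, at total density $\rho$, in a medium of dielectric constant $D$. We write
\begin{equation}
b=q^2/Dk_BT,\qquad \kappa^2=4\pi b\rho,\qquad \epsilon=\kappa b,\qquad T^*=a/b .
\end{equation}

For species $\sigma,\tau=\pm1$ the total and direct correlation functions split as $h_{\sigma\tau}=h_N-\sigma\tau h_Z$ and $c_{\sigma\tau}=c_N-\sigma\tau c_Z$. The Ornstein-Zernike relations then read
\begin{equation}\label{oz}
\chi(k)\equiv1+\rho\hat h_N=\frac1{1-\rho\hat c_N},\qquad
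1-\rho\hat h_Z=\frac1{1+\rho\hat c_Z}.
\end{equation}
The second-moment length $\xi$ is defined by $\chi(0)/\chi(k)=1+\xi^2k^2+\cdots$. The true lengths $\xi_\infty$ and $\xi_Z$ govern the exponential decay of $h_N$ and $h_Z$.

From a generalized Debye-H\"uckel theory, Lee and Fisher \cite{LF} predicted the universal low-density divergence
\begin{equation}\label{lf1}
\xi\approx(b/48\kappa)^{1/2}\bigl(1+\tfrac18\epsilon\bigr).
\end{equation}
From the hypernetted-chain (HNC) closure (see also \cite{EKM}) they obtained
\begin{equation}\label{lf2}
\xi_\infty\approx(1/2\kappa)\bigl(1+2e^{-8/\epsilon}\bigr),
\end{equation}
which reflects a pole of $\chi(k)$ lying just short of a branch point.

Bekiranov and Fisher \cite{BF} confirmed the divergence (\ref{lf1}) from Meeron's expansion, and carried the \emph{charge} correlation lengths to orders $\rho\ln\rho$ and $\rho$. Aqua and Cornu \cite{AC} found the leading structure factors of general mixtures. To our knowledge the term of relative order $\rho$ in $\xi$, which needs a bridge graph, has not been found. The HNC picture of a pole and a branch point still guides the analysis of simulations \cite{Cats}. The same pole arises in three-dimensional sine-Gordon theory as a two-particle bound state. There Aitken \emph{et al.} \cite{ACPY} derived the leading exponential but left its prefactor undetermined.

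Here we go beyond both (\ref{lf1}) and (\ref{lf2}). The ion size enters through
\begin{equation}\label{PQ}
Q=\sum_{n=0,2,4,\ldots}\frac{(T^*)^{3-n}}{n!\,(n-3)},\qquad
P=\sum_{n=1,5,7,9,\ldots}\frac{(T^*)^{3-n}}{n!\,(n-3)},\qquad
\Lambda=P-\tfrac16[\ln(4\kappa a)+\gamma],
\end{equation}
where $\gamma$ is Euler's constant. Let $O^*(\epsilon^n)$ denote $O(\epsilon^n)$ up to powers of $\ln\epsilon$. As $\rho\to0$ at any fixed $T$ we find, first,
\begin{equation}\label{xi}
\xi=\Bigl(\frac b{48\kappa}\Bigr)^{1/2}
\Bigl[1+\tfrac18\epsilon+\bigl(\tfrac{95}{1152}+\tfrac12Q-\tfrac54\Lambda\bigr)\epsilon^2+O^*(\epsilon^3)\Bigr].
\end{equation}
This contains a universal term $\frac5{24}\epsilon^2\ln\epsilon$, which generalized Debye-H\"uckel theory lacks. Second,
\begin{gather}
1/\xi_\infty=(2-4e^{-L})/\xi_Z,\label{xiinf}\\
L=\frac8\epsilon-4+\bigl(28\Lambda-24Q+\tfrac73-\tfrac83\ln2\bigr)\epsilon+O^*(\epsilon^2).\label{L}
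\end{gather}
Thus the amplitude $2$ in (\ref{lf2}) should be $2e^4\simeq109$: the HNC value is wrong even at infinite dilution. Third, as $T^*\to\infty$ at any fixed fluid density,
\begin{equation}\label{Lhot}
L\approx\frac{8}{\epsilon\,(3\chi_0-2)}\quad\text{if }\chi_0>\tfrac23,
\qquad\text{but}\qquad
\xi_\infty=\tfrac12\xi_Z\quad\text{if }\chi_0<\tfrac23,
\end{equation}
where $\chi_0(\rho)$ is the value of $\chi(0)$ for uncharged spheres. In the second case there is \emph{no} pole.

These results are exact in the sense customary for Coulomb fluids: every graph that contributes at the stated order is summed. We take the resummed series to be asymptotic and do not give rigorous bounds on their remainders.

We start from the Mayer expansion with Coulomb chains summed \cite{Mayer,Meeron}. In it, $h_{\sigma\tau}$ is the sum of all connected graphs with two roots and no articulation points. Two points may be joined by a core bond $\theta-1$, where $\theta$ is the indicator of $r>a$, and by any number $n$ of \emph{lines}, with weight $(-\sigma\sigma'C)^n/n!$ and $C(r)=be^{-\kappa r}/r$. No field point may carry two lines and nothing else. The sum over species gives each field point the weight $\rho$ and forces an even number of lines to end on it. The roots carry an even number of lines in $h_N$ and an odd number in $h_Z$. The direct functions are the sums of graphs without nodal points, with the single line replaced by the bare potential. Apart from the single line, the even and odd bundles joining two points sum to $E_N$ and $-E_Z$, where
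\begin{equation}
E_N=\theta\cosh C-1,\qquad E_Z=\theta\sinh C-C .
\end{equation}

To order the graphs we separate the scales $a$ and $1/\kappa$ in the standard way \cite{BY}. Henceforth $\kappa=1$, so that $b=\epsilon$, $a=\epsilon T^*$ and $\rho=1/4\pi\epsilon$. In each region of integration the points fall into clusters of size $O(a)$, joined by long lines. A long line supplies a factor $\epsilon$, a cluster $1/\epsilon$, and each additional point in a cluster $\rho a^3\sim\epsilon^2$. A contribution to $\rho\hat c$ is therefore
\begin{equation}\label{count}
O^*(\epsilon^{\,l+2p}),
\end{equation}
where $l$ counts the loops formed by long lines, and $p$ is the number of points minus the number of clusters. The logarithms come from intermediate separations.

Two integrals recur. For $n\ge4$, the integral of $\rho(b/r)^n/n!$ over $r>a$ is $\epsilon^2$ times the term of index $n$ in (\ref{PQ}). For $n\le2$ the same is true of minus its integral over $r<a$. Treating the long-range parts of $C^2/2$ and $C^3/6$ explicitly, we obtain
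\begin{gather}
\rho\hat E_N(k)=\frac{\epsilon}{2k}\tan^{-1}\frac k2+Q\epsilon^2+O^*(\epsilon^3),\label{EN}\\
\rho\int d^3r\,E_Z\Phi=\epsilon^2\Bigl[P\,\Phi(0)+\frac16\int_a^\infty\frac{dr}r\,e^{-3r}\Phi(r)\Bigr]+O^*(\epsilon^3),\label{EZ}
\end{gather}
for any fixed smooth function $\Phi(r)$ that grows no faster than $e^{r}$. Recall also that $\int_a^\infty e^{-4r}dr/r=-\ln4a-\gamma+O(a)$.

Now consider $\xi^2=\chi(0)M_2$, where $M_2=\frac16\rho\int r^2c_N\,d^3r$. We need all graphs of $c_N$ with $l+2p\le3$. When $p=0$ the roots have degree at least 2 and the $V$ field points degree at least 4. Hence $l\ge V+1$, and $V\le2$. The case $V=0$ gives $E_N$. For $V=1$ the only non-nodal graph with at most five lines is a triangle whose sides carry 1, 1 and 3 lines, a single line joining the roots. For $V=2$ the degrees must be $(2,2,4,4)$. Then either a line joins the roots and three lines join the field points, or each root is joined to both field points.

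When $p=1$, either the two roots form the cluster, which is covered by $E_N$, or the long lines form one ring through a two-point cluster. In the latter case the ring must enter and leave the cluster at different points, which gives the short-distance parts of the odd bundles just listed. Thus, with $*$ denoting convolution,
\begin{gather}
c_N=E_N+C\,\bigl(\rho^2C*E_Z*C-2\rho\,C*E_Z\bigr)+B+\cdots,\label{cN}\\
B(r_{12})=\tfrac14\rho^2\int d^3r_3\,d^3r_4\;C_{13}C_{14}C_{23}C_{24}\,C_{34}^2 .
\end{gather}
The bridge graph $B$ is absent from HNC theory.

The terms $C^2/2+C^4/24$ of $E_N$ contribute $\frac1{48}\epsilon(1+\frac1{12}\epsilon^2)$ to $M_2$. The core region contributes only at order $\epsilon^4$.

The second term of (\ref{cN}) contributes $\frac16\rho\int E_Z\Phi\,d^3r$, where $\Phi=(r^2C)*(\rho^2C*C-2\rho C)$. Put $d=\rho\hat C=1/(1+k^2)$. The transform of $r^2C$ is $4\pi\epsilon(8d^3-2d^2)$, so that $\hat\Phi=4\pi\epsilon(8d^5-18d^4+4d^3)$. The inverse transforms of $d^3$, $d^4$ and $d^5$ are $e^{-r}$ times $(1+r)/32\pi$, $(3+3r+r^2)/192\pi$ and $(15+15r+6r^2+r^3)/1536\pi$. Hence, by (\ref{EZ}),
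\begin{equation}
\Phi=\frac{\epsilon}{48}(r^3-12r^2-15r-15)e^{-r},\qquad
\frac\rho6\int d^3r\,E_Z\Phi\approx-\frac{\epsilon^3}{48}\Bigl(\frac52\Lambda+\frac{143}{1152}\Bigr).
\end{equation}

In $B$, fix $R=r_{34}$ and integrate first over the roots. In prolate spheroidal coordinates $\zeta\ge1$, $|\mu|\le1$, the weight $\rho\,C_{13}C_{14}\,d^3r_1$ is proportional to $e^{-R\zeta}d\zeta\,d\mu$, and its integral is $\frac12\epsilon e^{-R}$. The squared distance from the midpoint of 3 and 4 is $\frac14R^2(\zeta^2+\mu^2-1)$, whose mean is $\frac12+\frac12R+\frac1{12}R^2$. The mean of $r_{12}^2$ is twice this. So $B$ contributes
\begin{equation}
\frac{\epsilon^3}{48}\int_0^\infty dR\,e^{-4R}\bigl(\tfrac12+\tfrac12R+\tfrac1{12}R^2\bigr)=\frac{\epsilon^3}{48}\cdot\frac{61}{384}.
\end{equation}
Adding the three parts gives
\begin{equation}
M_2=\tfrac1{48}\epsilon\bigl[1+\bigl(\tfrac{17}{144}-\tfrac52\Lambda\bigr)\epsilon^2+O^*(\epsilon^3)\bigr].
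\end{equation}
Since $1/\chi(0)=1-\frac14\epsilon-Q\epsilon^2+O^*(\epsilon^3)$ by (\ref{EN}), the result (\ref{xi}) follows.

Thermodynamics provides a test of (\ref{cN}). One further order in (\ref{EN}) gives $\rho\hat E_N(0)=\frac14\epsilon+w$, with $w=Q\epsilon^2-(\Lambda+\frac16)\epsilon^3$. For the zeroth moment $\Phi$ becomes $\frac18\epsilon(r-7)e^{-r}$, which yields $(\frac1{192}-\frac78\Lambda)\epsilon^3$, while $B$ yields $\frac1{64}\epsilon^3$. The $\epsilon^3$ term of $\rho\hat c_N(0)$ is thus $-(\frac{15}8\Lambda+\frac7{48})\epsilon^3$. Precisely this term results on applying $\rho\,\partial^2/\partial\rho^2$ to the known expansion \cite{Mayer,Meeron} of minus the reduced excess free-energy density, $\kappa^3/12\pi+\frac12\rho w+\cdots$.

The true length requires graphs of all orders. We first dress the lines. Put $s(k)=\rho\hat c_Z-1/k^2$. In its graphs with $p=0$ both roots have degree at least 3, so that $l\ge V+2$. With $p=1$ and $l=0$, the roots form the cluster. Only $E_Z$ therefore enters at order $\epsilon^2$, and (\ref{EZ}) gives
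\begin{equation}
s(k)=\epsilon^2\Bigl[\Lambda+\frac16\Bigl(1-\frac3k\tan^{-1}\frac k3-\frac12\ln\frac{9+k^2}{16}\Bigr)\Bigr]+O^*(\epsilon^3).
\end{equation}
To this order the values of $s$ and $ds/dk^2$ at $k=i$ are
\begin{equation}\label{s01}
s_0=\bigl[\Lambda+\tfrac16(1-\ln2)\bigr]\epsilon^2,\qquad s_1=\bigl(\tfrac1{12}-\tfrac18\ln2\bigr)\epsilon^2 .
\end{equation}
A line with all its insertions is the fully screened potential $\hat W=\hat v-\hat v^2\rho(1-\rho\hat h_Z)$, where $\hat v=4\pi\epsilon/k^2$. By (\ref{oz}),
\begin{equation}\label{W}
\hat W=\frac{4\pi\epsilon}{k^2+1/(1+s)}=\frac{4\pi\epsilon Z}{k^2+m^2}+\text{regular},\qquad
m\approx1-\tfrac12s_0,\quad Z\approx1+s_1,
\end{equation}
with errors $O^*(\epsilon^3)$ in $m$ and $Z$. The pole is shared by $\hat h_Z$, so $m=1/\xi_Z$. Its shift away from $\kappa$ is well known \cite{KM}.

Next, cut each graph of $\chi$ wherever severing two dressed lines separates the roots. Parity forbids cuts through one or three lines. This produces the Bethe-Salpeter series
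\begin{equation}\label{BS}
\chi=\chi_{\rm irr}+F{\cal P}F+F{\cal P}U{\cal P}F+\cdots .
\end{equation}
The \emph{blocks} $\chi_{\rm irr}$, $F({\bf q})$ and $U({\bf q},{\bf q}')$ have, respectively, two roots, one root and two legs, and four legs. They admit no such cut and have no insertions on their legs. They are normalized so that a single point counts as 1, and (\ref{count}) then applies to them. The symbol ${\cal P}$ denotes integration over the relative wave vector of the two lines,
\begin{equation}
{\cal P}\varphi=\tfrac12\rho\int\frac{d^3q}{(2\pi)^3}\,\hat W(\tfrac12{\bf k}+{\bf q})\,\hat W(\tfrac12{\bf k}-{\bf q})\,\varphi({\bf q}),
\end{equation}
where $\varphi$ is the product of the adjacent factors and is even in ${\bf q}$. Our treatment of (\ref{BS}) adapts methods developed for weakly bound states in quantum theory \cite{Spencer,Simon}.

Set ${\bf k}=iM{\bf n}$, with ${\bf n}$ a unit vector. Every graph in a block is analytic near $M=2m$, ${\bf q}={\bf q}'=0$. To see this, project its points on ${\bf n}$ and consider a gap of length $x>a$ between neighbors. The Fourier factor grows at most as $e^{\nu Mx/2}$. Here $\nu=0$, 1 or 2 is the imbalance of incoming and outgoing legs on one side of the gap, a root counting as two legs. Connectedness, parity and irreducibility force at least $\nu+2$ lines to cross the gap, and these decay as $e^{-(\nu+2)x}$. The integrals therefore converge exponentially for all $M<4$.

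The leading singularity must then come from ${\cal P}$. The two poles of (\ref{W}) give it the denominator $(q^2+m^2-\frac14M^2)^2+M^2({\bf q}\cdot{\bf n})^2$, which first vanishes at ${\bf q}=0$ when $\delta\equiv2m-M\to0$. Taking the residue in ${\bf q}\cdot{\bf n}$ leaves a two-dimensional integral of an analytic function divided by $q_\perp^2+m^2-\frac14M^2$. The singularity is thus a logarithmic branch point. For $\varphi=1$ the two poles give $(\epsilon Z^2/2k)\tan^{-1}(k/2m)$. Writing $\varphi=\varphi(0)+[\varphi-\varphi(0)]$, we obtain
\begin{equation}\label{split}
{\cal P}\varphi=y\,\varphi(0)+{\cal R}\varphi+O(\delta\ln\delta),\qquad
y=\frac{\epsilon Z^2}{8m}\ln\frac{4m}\delta,
\end{equation}
where ${\cal R}$ is independent of $\delta$. At low density,
\begin{equation}\label{R}
{\cal R}\varphi=2\pi\epsilon\int\frac{d^3q}{(2\pi)^3}\,\frac{\varphi({\bf q})-\varphi(0)}{q^4+4({\bf q}\cdot{\bf n})^2}+O^*(\epsilon^3).
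\end{equation}

Each occurrence of $y$ factorizes a term of (\ref{BS}), so the series in $y$ is geometric. Apart from the corrections that vanish with $\delta$,
\begin{equation}\label{master}
\chi=\text{const}+\frac{f^2y}{1-uy},\qquad
u=U+U{\cal R}U+\cdots,\qquad f=F+U{\cal R}F+\cdots,
\end{equation}
where the free relative wave vectors are set to zero. This form holds to all orders. If $u>0$ there is a pole at $\delta=\Delta\equiv4me^{-L}$, where
\begin{equation}\label{Lu}
L=8m/(\epsilon Z^2u).
\end{equation}
This establishes (\ref{xiinf}), since the terms omitted from (\ref{split}) are exponentially small at $\delta=\Delta$. If $u<0$, then $1-uy$ has no zero at small $\delta$, because ${\rm Re}\,y>0$ there. Elsewhere in the strip $|{\rm Im}\,k|\le2m$ one has ${\cal P}=O(\epsilon)$, and no pole can form. The branch point then dominates, and $\xi_\infty=\frac12\xi_Z$.

It remains to find $u$. At low density we need the graphs of $U$ with $l+2p\le2$. If $p=0$, all $V$ points have degree at least 4, legs included, whence $l\ge V-1$. If $p=1$, the block is one two-point cluster. For $V=3$ every degree is exactly 4, and the legs must be shared as $(2,2,0)$ or $(2,1,1)$; the sharing $(3,1,0)$ is an insertion on a leg. Each leg carries the wave vector $im{\bf n}$. A \emph{crossed} pair of legs, one incoming and one outgoing, carries zero. Besides the single point, the complete list is as follows.

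(i) Two points with two legs each, joined by $E_N$. The two crossed assignments give $2\rho\hat E_N(0)\approx\frac12\epsilon+2Q\epsilon^2$. In the direct assignment the reducible part $C^2/2$ must be removed, which leaves $Q\epsilon^2$.

(ii) Two points with three legs and one leg, joined by $-E_Z$. The four assignments give $-4s_0$.

(iii) A chain of two double lines, with a crossed pair at each end. The two assignments give $2(\frac14\epsilon)^2=\frac18\epsilon^2$.

(iv) A triangle with a crossed pair at one corner and a double line on the opposite side. The four assignments give
\begin{equation}
4\cdot\tfrac12\rho^2\int d^3r\,C^2\,(C*C)\,\frac{\sinh r}r=\epsilon^2\int_0^\infty\frac{dr}r\,e^{-3r}\sinh r=\tfrac12\epsilon^2\ln2 .
\end{equation}

To these we must add $U{\cal R}U$. By (i) and (\ref{EN}), $U(0,{\bf q})\approx1+(\epsilon/q)\tan^{-1}\frac12q$. The angular average of $1/[q^4+4({\bf q}\cdot{\bf n})^2]$ is $\cot^{-1}(\frac12q)/2q^3$. With $x=\frac12q$, Eq.~(\ref{R}) therefore yields
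\begin{equation}
U{\cal R}U\approx\frac{\epsilon^2}{2\pi}\int_0^\infty\frac{dx}{x^2}\,(\tan^{-1}x-x)\cot^{-1}x=\bigl(\tfrac14-\tfrac12\ln2\bigr)\epsilon^2 .
\end{equation}
Here we used $\int_0^\infty(\tan^{-1}x)^2dx/x^2=\pi\ln2$ and $\int_0^\infty(\frac\pi2\tan^{-1}x-x\cot^{-1}x)\,dx/x^2=\frac\pi2$. Further iterations are $O^*(\epsilon^3)$. Altogether,
\begin{equation}\label{u}
u=1+\tfrac12\epsilon+\bigl(\tfrac38+3Q\bigr)\epsilon^2-4s_0+O^*(\epsilon^3).
\end{equation}
Then (\ref{W}) and (\ref{Lu}) give
\begin{equation}
L=\frac8\epsilon\Bigl[1-\tfrac12\epsilon-\bigl(\tfrac18+3Q\bigr)\epsilon^2+\tfrac72s_0-2s_1+O^*(\epsilon^3)\Bigr],
\end{equation}
and inserting (\ref{s01}) yields (\ref{L}).

The origin of the HNC failure is now clear. Closing the crossed graph (i) with two roots produces just the bridge graph $B$. For real $k$ this is of order $\epsilon^3$. Near the pole, however, it gains two logarithms, each of order $1/\epsilon$. The resulting constant $-4$ in $L$ does not involve the core, so it applies equally to sine-Gordon theory. It fixes the constant left open in Eq.~(3.7) of \cite{ACPY} as $c=4e^2$, when the mass appearing there is the physical one.

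Two independent checks are available. At low $T$ one has $P\approx Q$, and $\alpha=Q\epsilon^2$ is the fraction of ions bound in Bjerrum pairs. An ideal mixture of pairs and free ions has $\xi^2\propto(1-\alpha)^{1/2}/(1+\alpha)$ and $L\propto(1-\alpha)^{-1/2}$. To first order in $\alpha$ these agree with (\ref{xi}) and (\ref{L}).

A sharper test is provided by point ions in two dimensions, where $C=4gK_0(r)$, with $4g$ the usual plasma coupling, and $Q$ is absent. There $h_N$ is governed by the second sine-Gordon breather \cite{Samaj}, so that exactly $1/\xi_\infty=2m\cos\vartheta$ with $\vartheta=\frac\pi2g/(1-g)$. The same graphs can be evaluated with the aid of $\int_0^\infty rI_0K_0^3\,dr=\pi^2/16$ and the Wronskian of $I_0$ and $K_0$. They give $s_0=\frac{\pi^2}6g^2$ and $s_1=(\frac{\pi^2}{24}-\frac12)g^2$. The entries (i), (iii), (iv) and $U{\cal R}U$ become $2g$, $2g^2$, $(2+\frac{\pi^2}2)g^2$ and $(1-\frac{\pi^2}4)g^2$. Since now $y=g(Z/m)^2(\pi-2\vartheta)/\sin2\vartheta$, the condition $uy=1$ reads
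\begin{equation}
g\Bigl[1+2g+\Bigl(4-\frac{\pi^2}6\Bigr)g^2+\cdots\Bigr]\frac{\pi-2\vartheta}{\sin2\vartheta}=1 .
\end{equation}
Its solution, $\vartheta=\frac\pi2(g+g^2+g^3+\cdots)$, matches the exact result in all three terms. Without the crossed graphs even the sign of the second term would be wrong.

Now let $T^*\to\infty$ at fixed packing fraction $\eta=\pi\rho a^3/6$. Then $(\kappa a)^2=24\eta/T^*$ and $\epsilon=\kappa a/T^*$ both vanish. Core bonds are no longer small, and must be summed into the correlation functions of the uncharged fluid. We take these to decay exponentially on the scale $a$, so that the blocks remain analytic and (\ref{master}) still holds. A line inside a cluster now costs $1/T^*$. So does the wave-vector dependence of a cluster, while a loop of long lines costs $\epsilon$.

To leading order, therefore, $m=Z=1$, and each block is a single cluster with no internal lines. Parity then forces the legs to sit on its points in pairs. In $U$, all four legs may sit on one point, which gives 1. Alternatively they may be paired on two points, in three ways, each giving $\rho\hat h_{HS}(0)=\chi_0-1$. In $F$ the two legs sit on the root or on one other point. Hence
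\begin{equation}\label{uhot}
u=3\chi_0-2+O(1/T^*),\qquad f=\chi_0+O(1/T^*).
\end{equation}
With (\ref{Lu}) and the discussion following it, this yields (\ref{Lhot}). By contrast, the HNC closure keeps only the direct pairing. It gives $u=\chi_0>0$, and so predicts a pole at every density.

The hard-sphere virial series $1/\chi_0=1+8\eta+30\eta^2+73.46\eta^3+141.1\eta^4+\cdots$ reaches $\frac32$ at $\eta\simeq0.0513$. The zero of $u$ there is simple, so it continues to large finite $T^*$ as a line
\begin{equation}
\rho_0(T)\,a^3\simeq0.098+O(1/T^*).
\end{equation}
As $\rho$ rises to $\rho_0$, the difference $\xi_\infty-\frac12\xi_Z$ vanishes like $\exp[-{\rm const}/(\rho_0-\rho)]$. Beyond the line it is zero.

Finally, (\ref{master}) determines the whole tail of $h_N$. Since $\chi(iM)-1=(4\pi\rho/M)\int_0^\infty rh_N\sinh(Mr)\,dr$, the singular part of $\chi$ is the Laplace transform, in $\delta$, of $(\pi\rho/m)\,re^{2mr}h_N$. By (\ref{master}) and (\ref{Lu}) that part equals $(f^2L/u)/\ln(\delta/\Delta)$. Collecting the residue at $\delta=\Delta$ and the discontinuity along $\delta<0$ gives, for $mr\gg1$,
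\begin{equation}\label{tail}
h_N(r)\approx\tfrac12f^2\,W(r)^2\,L^2r\Bigl[\Delta e^{\Delta r}+\int_0^\infty\frac{e^{-tr}\,dt}{\pi^2+\ln^2(t/\Delta)}\Bigr].
\end{equation}
For $u<0$, $L$ is still given by (\ref{Lu}), but the first term is absent. In both limits considered, $W\approx h_Z$ at large $r$. When $u>0$ and $\Delta r\ll1$, or when $u<0$, the tail reduces to
\begin{equation}\label{drift}
h_N(r)\approx\frac{f^2\,h_Z(r)^2}{2\,[1-L^{-1}\ln(mr)]^2}.
\end{equation}
Beyond the line, therefore, $h_N$ ultimately decays as $e^{-2r/\xi_Z}/(r\ln r)^2$. This is \emph{faster} than the squared charge correlation, whereas (\ref{lf2}) implies a slower decay.

In summary, retaining bridge graphs yields the second-moment density correlation length through relative order $\rho$, and the exponent $L$ of the true length through two orders beyond the leading one. It also reveals a line at which the leading density pole disappears. We have not followed that line down to $T^*\lesssim1$, and our expansions do not reach the critical region. The pole itself dominates only at the exponentially large distances $r\gtrsim1/\Delta$. The sign of $u$ shows much sooner, however: by (\ref{drift}), $h_N/h_Z^2$ drifts logarithmically upward for $\rho<\rho_0$ and downward for $\rho>\rho_0$.

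\end{document}
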